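\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gs}{\widehat{g_4}}

\title{An elementary determination of the values of slice-torus invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feller, Lewark and Lobb expressed the range of the slice-torus invariants on a fixed knot through the stable smooth slice genus. We give a short proof of their theorem inside the concordance group itself. It consists of one inequality for the slice genus and a recursion that assigns a value to one knot after another. The only deep input is the local Thom conjecture.
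\end{abstract}

\maketitle

\section{Introduction}

A subadditive function on a group is often best understood through the homomorphisms that lie below it. For the smooth slice genus $g_4$ on the smooth concordance group $\cC$, the oldest such homomorphisms come from signatures, and they already fall short of $g_4$ on torus knots. The slice genus of those knots is given by the local Thom conjecture, a theorem of Kronheimer and Mrowka~\cite{KM}: for coprime positive integers $p,q$,
\[
g_4(T_{p,q})=(p-1)(q-1)/2 .
\]
Homomorphisms that attain this value were later extracted from knot Floer homology~\cite{OS,RasThesis}, Khovanov homology~\cite{Ras} and Khovanov--Rozansky homology~\cite{Wu,Lobb09,Lobb12}. Their common properties were singled out by Livingston~\cite{Liv04} and studied further by Lewark~\cite{Lew}.

\begin{definition}
A homomorphism $\phi\colon\cC\to\R$ is a \emph{slice-torus invariant} if $\phi\leq g_4$ on all of $\cC$, with equality on every positive torus knot.
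\end{definition}

Let $V$ be the set of slice-torus invariants, and put $V(K)=\{\phi(K)\mid\phi\in V\}$. Feller, Lewark and Lobb determined $V(K)$ in terms of the \emph{stable slice genus} $\gs(K)=\lim_{m\to\infty}g_4(mK)/m$ of~\cite{Liv10}. Here and below we write $\cC$ additively, do not distinguish a knot from its class, and abbreviate $T_{p,p+1}$ to $T_p$.

\begin{proposition}[{\cite[Proposition~2]{FLL}}]\label{prop:limit}
Let $K$ be a knot. As $p\to\infty$, the numbers
\[
t_p(K)=\gs(T_p+K)-\gs(T_p),\qquad p\geq 1,
\]
decrease weakly to a finite limit $\ell(K)$, and $-\ell(-K)\leq\ell(K)$.
\end{proposition}

\begin{theorem}[{\cite[Theorem~3]{FLL}}]\label{thm:main}
The equality $V(K)=[-\ell(-K),\ell(K)]$ holds for all knots $K$.
\end{theorem}

The purpose of this note is to give a simpler proof. The substance of the theorem is the construction of a slice-torus invariant with a prescribed value $\lambda$ on~$K$. In~\cite{FLL}, a linear functional is first defined on the span of the torus knots in $\cC\otimes\R$, using Litherland's theorem that the non-trivial positive torus knots are linearly independent~\cite{Lit}. It is extended over $K$ and compared with $\gs$ on integral, rational, real and finally signed combinations of torus knots. This takes two density arguments in a colimit topology. Knots that lie in the span are treated separately, by way of squeezed knots~\cite{Sqz}, and the Hahn--Banach theorem completes the construction.

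We prescribe only \emph{lower bounds} for $\phi$, namely
\[
\phi(K)\geq\lambda,\qquad \phi(-K)\geq-\lambda,\qquad \phi(P)\geq g_4(P)\ \text{ for positive braid knots }P.
\]
For a homomorphism $\phi\leq g_4$ these are automatically equalities. Lower bounds can be imposed without knowing which relations hold among the knots concerned, and their compatibility comes down to a single inequality with integer coefficients, \eqref{eq:key} below. So linear independence, the passage to $\cC\otimes\R$, the density arguments and the separate case all disappear. The extension step is short enough that we prove it too.

\begin{remark}
As in~\cite{FLL}, the only deep fact used is $g_4(T_p)=p(p-1)/2$, and no slice-torus invariant is assumed to exist. The plan of combining cobordisms to large torus knots with an extension argument is due to~\cite{FLL}, as are the arguments for the monotonicity of $t_p$ and for the inclusion $V(K)\subset[-\ell(-K),\ell(K)]$. The two tools below are also known: Proposition~\ref{prop:extend} is of Mazur--Orlicz type, and Lemma~\ref{lem:braid} goes back to Rudolph. Our contribution is the direct route from these tools to Theorem~\ref{thm:main}.
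\end{remark}

\section{Admissible monoids}

We record a lower bound $\phi(J)\geq a$ as a pair $(J,a)\in\cC\times\R$. Such bounds may be added, and they must not contradict $\phi\leq g_4$.

\begin{definition}
A submonoid $S\subset\cC\times\R$ is \emph{admissible} if $a\leq g_4(J)$ for all $(J,a)\in S$.
\end{definition}

There is no other obstruction. This is a form of the theorem of Mazur and Orlicz~\cite{MO}; see Kaufman~\cite{Kau} for commutative semigroups. The proof is the familiar one-step extension behind the Hahn--Banach theorem. It uses only that $\cC$ is countable, that $g_4$ is subadditive, and that $g_4(0)=0$.

\begin{proposition}\label{prop:extend}
For every admissible monoid $S$ there is a homomorphism $\phi\colon\cC\to\R$ such that $\phi\leq g_4$, and $\phi(J)\geq a$ for all $(J,a)\in S$.
\end{proposition}

\begin{proof}
Given $X\in\cC$, we first find $c\in\R$ such that the monoid $S+\Z\cdot(X,c)$ is still admissible. What is required of $c$ is that
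\[
\frac{a'-g_4(J'-nX)}{n}\ \leq\ c\ \leq\ \frac{g_4(J+mX)-a}{m}
\]
for all $(J,a),(J',a')\in S$ and all integers $m,n\geq1$. Each of these lower bounds is at most each of these upper bounds, because $n(J,a)+m(J',a')\in S$ and hence
\[
na+ma'\ \leq\ g_4(nJ+mJ')\ \leq\ n\,g_4(J+mX)+m\,g_4(J'-nX).
\]
So we may take $c$ to be the infimum of the upper bounds.

Now enumerate $\cC$ and apply this step to each element $X$ in turn, enlarging the monoid every time. Call the chosen number $\phi(X)$. The union $S'$ of the resulting monoids is admissible, and it contains $S$ and all the pairs $\pm(X,\phi(X))$. In particular $\phi\leq g_4$. For $X,Y\in\cC$ and $(J,a)\in S$, it also contains
\[
\pm\bigl(0,\ \phi(X)+\phi(Y)-\phi(X+Y)\bigr)\qquad\text{and}\qquad\bigl(0,\ a-\phi(J)\bigr).
\]
Since $g_4(0)=0$, it follows that $\phi$ is additive and that $a\leq\phi(J)$.
\end{proof}

\section{Proof of the main theorem}

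The subadditivity of $g_4$ implies that $\gs$ is subadditive, and that $m\,\gs(J)\leq g_4(mJ)$ for all $m\geq1$. Recall also that a connected cobordism of genus $g$ between knots $J$ and $J'$ shows $g_4(J-J')\leq g$.

Let $\cP\subset\cC$ consist of the knots that are closures of positive braid words. It contains every positive torus knot, since $T_{p,q}$ is the closure of $\delta_p^{\,q}$, where $\delta_p=\sigma_1\cdots\sigma_{p-1}$ lies in the braid group $B_p$. All the geometry we need is in the next lemma. The method is Rudolph's~\cite{Rud}; compare \cite[Corollary~7]{Liv04} and \cite[Lemma~14]{FLL}.

\begin{lemma}\label{lem:braid}
Let $P\in\cP$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all sufficiently large $p$ we have $g_4(T_p-P)\leq g_4(T_p)-g_4(P)$. If $P=T_q$, this holds for all $p\geq q$.
\item The set $\cP$ is a submonoid of $\cC$ on which $g_4$ is additive. In particular, $\gs(P)=g_4(P)$.
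\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P$ be the closure of a positive word $\beta$ with $l$ letters on $k$ strands. Seifert's algorithm gives a surface of genus $\gamma=(l-k+1)/2$, so $g_4(P)\leq\gamma$.

Take $p\geq k$ such that $\beta$ is obtained from $\delta_k^{\,p+1}$ by deleting letters. Any $p\geq\max(k,l)$ will do, as each letter of $\beta$ can come from its own factor $\delta_k$. If $\beta=\delta_q^{\,q+1}$, any $p\geq q$ will do. The Markov stabilization $\beta\sigma_k\cdots\sigma_{p-1}\in B_p$ also has closure $P$. It is obtained from $\delta_p^{\,p+1}$ by deleting letters, with $\sigma_k\cdots\sigma_{p-1}$ coming from the last factor. The number of deleted letters is
\[
(p^2-1)-(l+p-k)=p(p-1)-2\gamma=2\bigl(g_4(T_p)-\gamma\bigr),
\]
by the local Thom conjecture. Each deletion is an oriented band move, so we obtain a connected cobordism of genus $g_4(T_p)-\gamma$ from $T_p$ to $P$. Therefore
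\[
g_4(T_p)-g_4(P)\ \leq\ g_4(T_p-P)\ \leq\ g_4(T_p)-\gamma\ \leq\ g_4(T_p)-g_4(P).
\]
This proves (i), and also shows that $g_4(P)=\gamma$.

(ii) The unknot lies in $\cP$. Let $P'$ be the closure of a positive word $\beta'$ with $l'$ letters on $k'$ strands. Raising all indices in $\beta'$ by $k-1$ and appending the result to $\beta$ gives a positive word with closure $P+P'$. It has $l+l'$ letters and $k+k'-1$ strands, so the formula $g_4(P)=(l-k+1)/2$ yields $g_4(P+P')=g_4(P)+g_4(P')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
By subadditivity and Lemma~\ref{lem:braid},
\[
\gs(T_{p+1}+K)-\gs(T_p+K)\ \leq\ g_4(T_{p+1}-T_p)\ \leq\ \gs(T_{p+1})-\gs(T_p),
\]
which says that $t_{p+1}(K)\leq t_p(K)$.

The monoid $\{(P,g_4(P))\mid P\in\cP\}$ is admissible, so $V\neq\emptyset$ by Proposition~\ref{prop:extend}. Any $\phi\in V$ satisfies $\phi(J)=\phi(mJ)/m\leq g_4(mJ)/m$ for all $m\geq 1$, and hence $\phi\leq\gs$. Thus $\phi(K)=\phi(T_p+K)-\phi(T_p)\leq t_p(K)$ for all $p$. The sequence is therefore bounded below and converges. Applying the bound to both $K$ and $-K$ gives
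\begin{equation}\label{eq:easy}\tag{$*$}
-\ell(-K)\leq\phi(K)\leq\ell(K)\qquad\text{for all }\phi\in V.
\end{equation}
In particular, $-\ell(-K)\leq\ell(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One inclusion is \eqref{eq:easy}. For the other, we claim that
\begin{equation}\label{eq:key}\tag{$\dagger$}
g_4(P)+m\,\ell(K)\ \leq\ g_4(P+mK)
\end{equation}
for every knot $K$, every $P\in\cP$ and every integer $m\geq0$. This is clear for $m=0$. For $m\geq1$, choose $p$ as in Lemma~\ref{lem:braid}(i) and write
\[
m(T_p+K)=(m-1)T_p+(T_p-P)+(P+mK).
\]
The slice genera of the first two summands add up to at most $m\,g_4(T_p)-g_4(P)$. As $\gs(T_p)=g_4(T_p)$, we obtain
\[
m\,\ell(K)\ \leq\ m\,t_p(K)\ \leq\ g_4\bigl(m(T_p+K)\bigr)-m\,g_4(T_p)\ \leq\ g_4(P+mK)-g_4(P),
\]
which is \eqref{eq:key}.

Now let $\lambda\in[-\ell(-K),\ell(K)]$. By Lemma~\ref{lem:braid}(ii), the set
\[
S=\bigl\{\bigl(P+mK,\ g_4(P)+m\lambda\bigr)\ \big|\ P\in\cP,\ m\in\Z\bigr\}
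\]
is a submonoid of $\cC\times\R$. It is admissible: for $m\geq0$ use \eqref{eq:key} and $\lambda\leq\ell(K)$, and for $m<0$ use \eqref{eq:key} for $-K$ and $-m$, together with $-\lambda\leq\ell(-K)$. Proposition~\ref{prop:extend} provides a homomorphism $\phi\leq g_4$ with $\phi(P)\geq g_4(P)$ for all $P\in\cP$ and with $\phi(\pm K)\geq\pm\lambda$. So $\phi$ is a slice-torus invariant, and $\phi(K)=\lambda$.
\end{proof}

\begin{remark}
The same argument prescribes values on many knots at once. A homomorphism $\psi\colon H\to\R$ on a subgroup $H\subset\cC$ extends to a slice-torus invariant if and only if $\psi\leq\ell$ on $H$. Necessity is \eqref{eq:easy}. For sufficiency, the pairs $(P+J,\ g_4(P)+\psi(J))$ with $P\in\cP$ and $J\in H$ form an admissible monoid, by \eqref{eq:key} with $m=1$. Proposition~\ref{prop:extend} then gives $\phi\in V$ with $\phi\geq\psi$ on $H$, and equality follows because $H=-H$. In particular, $V$ is exactly the set of homomorphisms $\cC\to\R$ that are bounded above by $\ell$.
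\end{remark}

\end{document}
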